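\documentclass[11pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amssymb,enumerate}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\ov}{\overline}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\coeff}{\operatorname{coeff}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Exc}{\operatorname{Exc}}
\newcommand{\Supp}{\operatorname{Supp}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Singularities of almost minimal models]{Singularities of almost minimal models of log surfaces: a short proof}
\author{Claude}
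\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a reduced divisor on a normal projective surface $X$ and let $r\in[0,1]\cap\Q$. Palka proved that if $X$ is smooth or $r\leq\frac12$ then almost minimal models of $(X,rD)$ inherit $(1-r)$-log canonicity and $(1-r)$-divisorial log terminality. We give a short proof, valid in every characteristic, based on adjunction and the negativity lemma. It needs neither the theory of peeling nor any list of singularities or of contracted curves. For smooth $X$ and integral $\frac1r$ it shows that the intermediate models are $(1-r)$-log canonical for every order of contractions.
\end{abstract}

\maketitle

\section{Main results}

A run $\psi\colon(X,B)\to(\ov X,\ov B)$ of the Minimal Model Program (MMP) on a log surface may produce a singular surface from a smooth one. Miyanishi's almost minimal models \cite[2.3.11]{Miy01} avoid this when $(X,B)$ is log smooth and $B$ is reduced. Palka \cite{Pal24} extended the construction to other boundaries: one runs the $K_X$-MMP over $\ov X$ and takes the image of $(X,B)$. The curves contracted in this process may intersect the log canonical divisor positively, so the singularities of the pair can get worse along the way. The main theorem of \cite{Pal24} controls them when all coefficients of the boundary are equal. The terminology is recalled in Definitions \ref{dfn:lc}, \ref{dfn:MMP} and \ref{dfn:am}.

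\begin{thm}[{\cite[Theorem 1.1]{Pal24}}]\label{thm:main}
Let $(X,rD)$ be a $(1-r)$-lc log surface, where $D$ is reduced and $r\in[0,1]\cap\Q$. Suppose that $X$ is smooth or that $r\leq\frac12$.
\begin{enumerate}[(1)]
\item All almost minimal models of $(X,rD)$ of the second kind are $(1-r)$-lc.
\item If $(X,rD)$ is $(1-r)$-dlt then so are all its almost minimal models of the first kind.
\item If $X$ is smooth and either $r=0$ or $\frac1r$ is an integer, then each almost minimalization of $(X,rD)$ of the second kind has a decomposition into elementary contractions whose intermediate models are all $(1-r)$-lc.
\end{enumerate}
\end{thm}

We give a short proof of this theorem. It shows in addition that in (3) any decomposition will do, see Theorem \ref{thm:partial}. As in \cite{Pal24}, the case $r=1$ recovers a result of Miyanishi \cite[p.\ 105]{Miy01}.

\begin{cor}
If $(X,D)$ is log smooth and $D$ is reduced then its almost minimal models of the first kind are log smooth.
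\end{cor}

\begin{proof}
Such a model $(Y,D_Y)$ arises by contracting $(-1)$-curves, so $Y$ is smooth. It is dlt by Theorem \ref{thm:main}(2). Blowing up a singular point of $D_Y$ gives a curve with coefficient at least $1$, so by Lemma \ref{lem:dlt} the pair is log smooth at every such point.
\end{proof}

The case $r=\frac12$ of the construction goes back to \cite{Pal19} and underlies the proof of the Coolidge--Nagata conjecture \cite{KP17}. The only earlier proof of Theorem \ref{thm:main} known to us is the one in \cite{Pal24}. It reorders the contractions of $\psi$ by means of peeling morphisms and relies on the classification of log canonical surface singularities \cite{Ale92}. For part (3) it uses descriptions of redundant and of almost log exceptional curves, which have six and twelve cases, respectively \cite[Propositions 5.7, 5.8]{Pal24}. These descriptions are of independent interest, but the theorem does not require them.

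We leave $\psi$ undecomposed and look at the reduced total transform of the boundary on the minimal resolution of $\ov X$. Over a point where it fails to have simple normal crossings, all exceptional curves have coefficient exactly $r$ (Proposition \ref{prop:resolution}), and the almost minimal model is log crepant to $(\ov X,r\ov D)$. Over any other point, either $X$ is smooth and the almost minimal model is log smooth, or $r\leq\frac12$ and no step of the $K_X$-MMP increases coefficients. We then obtain (3) by going \emph{backwards} from the almost minimal model, one blowup at a time (Proposition \ref{prop:blowup}).

Several ingredients have predecessors. The statement of Proposition \ref{prop:resolution} can be read off from \cite[Corollary 5.11]{Pal24}, where it comes from the classification. Our proof starts from an inequality used by Veys \cite[Lemma 2.5]{Vey04}, who follows Alexeev \cite{Ale92}. The distinction between the two types of points and the bound $2r-1$ in \eqref{eq:step} occur in the proof of \cite[Lemma 5.17]{Pal24}. Lemma \ref{lem:contact} is a variant of \cite[Lemma 5.22]{Pal24} and of the familiar proof of inversion of adjunction on smooth surfaces by blowing up, cf.\ \cite[Lemma 2.5]{MG14}. Proposition \ref{prop:blowup} is equivalent to the multiplicity bound in \cite[Remark 6.7]{Pal24}, which is derived there from the description of redundant curves. Our contribution consists of the direct proofs of the two propositions and of the deduction of the whole theorem from them. No result of \cite{Pal24} is used.

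\smallskip
Section \ref{sec:prelim} collects definitions and standard facts. The two propositions are proved in Section \ref{sec:transforms} and the theorem in Section \ref{sec:proof}.

\tableofcontents

\section{Preliminaries}\label{sec:prelim}

The base field is algebraically closed, of any characteristic. Surfaces are normal and projective, and curves are irreducible and reduced. We abbreviate `simple normal crossing' to `snc'.

\subsection{Coefficients}

Pullbacks and intersection numbers of Weil $\Q$-divisors are taken in the sense of Mumford \cite{Mum61}. For a birational morphism of surfaces $f\colon V\to X$ we denote by $\Exc f$ the sum of the contracted curves. Their intersection matrix is negative definite.

\begin{lem}[Negativity lemma {\cite[3.39]{KM98}}]\label{lem:neg}
Let $f\colon V\to X$ be a birational morphism of surfaces and let $A$ be a $\Q$-divisor on $V$ such that $f_*A\geq0$ and $-A$ is $f$-nef. Then $A\geq0$, and each fiber of $f$ is either contained in $\Supp A$ or disjoint from it.
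\end{lem}

For a $\Q$-divisor $B$ on $X$, its \emph{log pullback} is the divisor $B_V$ defined by $K_V+B_V=f^*(K_X+B)$ and $f_*B_V=B$. The \emph{coefficient} of a curve $E\subseteq V$ is $\cf(E;X,B)=\coeff_E(B_V)$. It depends only on the valuation given by $E$, and we call such an $E$ a \emph{divisor over} $X$. It \emph{lies over} a point $x$ if $f(E)=x$. Coefficients do not change when $(X,B)$ is replaced with $(V,B_V)$, and they do not decrease when $B$ is enlarged. Lemma \ref{lem:neg} shows that
\begin{equation}\label{eq:nef}
\text{if $K_V$ is $f$-nef then $f^*K_X-K_V\geq0$.}
\end{equation}
This applies to the minimal resolution of $X$.

The exceptional curve of the blowup of a smooth point $x$ has coefficient $\mult_xB-1$. We say that $(X,B)$ is \emph{log smooth at $x$} if $X$ is smooth and $\Supp B$ is snc at $x$. In this case, near $x$ we have $B=b_1B_1+b_2B_2$ for two transversal smooth curves through $x$, where we allow $b_i=0$. If $b_1,b_2\leq1$ then induction on the number of blowups gives
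\begin{equation}\label{eq:snc}
\cf(E;X,B)\leq b_1+b_2-1\quad\text{for every $E$ over $x$.}
\end{equation}
A \emph{log surface} is a pair $(X,B)$ such that the coefficients of $B$ lie in $[0,1]$ and $K_X+B$ is $\Q$-Cartier. A \emph{log resolution} is a birational morphism $f\colon V\to X$ such that $(V,f_*^{-1}B+\Exc f)$ is log smooth.

\begin{dfn}[$(1-r)$-lc and $(1-r)$-dlt surfaces]\label{dfn:lc}
Let $r\in[0,1]\cap\Q$. A log surface $(X,B)$ is \emph{$(1-r)$-lc} if all divisors over $X$, including the curves on $X$, have coefficient at most $r$. It is \emph{$(1-r)$-dlt} if, in addition, all exceptional curves of some log resolution have coefficient smaller than $r$.
\end{dfn}

\begin{lem}[Pointwise criterion]\label{lem:dlt}
A log surface $(X,B)$ whose boundary has coefficients at most $r$ is $(1-r)$-dlt if and only if for each $x\in X$ the pair is log smooth at $x$ or all divisors over $x$ have coefficient smaller than $r$. For $r<1$ the first alternative implies the second one.
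\end{lem}

\begin{proof}
By \eqref{eq:snc}, divisors over a log smooth point have coefficient at most $2r-1\leq r$. This gives the last statement. It also gives the `if' part, as there is a log resolution which is an isomorphism over the log smooth locus. Conversely, let $f$ be a log resolution as in Definition \ref{dfn:lc} and let $x$ be a point where $(X,B)$ is not log smooth. Then $f^{-1}(x)$ is a union of curves with coefficients smaller than $r$. By \eqref{eq:snc}, a divisor over a point of such a curve has coefficient smaller than $r$, too.
\end{proof}

\subsection{MMP runs and almost minimalization}

We follow the terminology of \cite{Pal24}. The boundary on the image of a contraction is always the direct image of the boundary.

\begin{dfn}[MMP runs]\label{dfn:MMP}
A \emph{partial MMP run of the second kind} on $(X,B)$ is a composition of birational morphisms of log surfaces, each contracting a single $\Q$-Cartier curve whose intersection with the log canonical divisor is non-positive. It is \emph{of the first kind} if all these intersections are negative. An \emph{MMP run} of a given kind is a maximal partial run of that kind.
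\end{dfn}

\begin{lem}[Contracting one curve]\label{lem:contraction}
Let $f\colon(X,B)\to(X',B')$ be the contraction of a curve $C$ such that $C\cdot(K_X+B)\leq0$. Then $\cf(E;X',B')\leq\cf(E;X,B)$ for every divisor $E$ over $X$. The inequality is strict if $C\cdot(K_X+B)<0$ and $E$ lies over the point $f(C)$. In particular, partial MMP runs of the second kind preserve the $(1-r)$-lc property, and those of the first kind preserve the $(1-r)$-dlt property.
\end{lem}

\begin{proof}
We have $K_X+B=f^*(K_{X'}+B')+aC$, where $a=C\cdot(K_X+B)/C^2\geq0$. Hence the two coefficients differ by $a$ times the coefficient of $E$ in the pullback of $C$. By Lemma \ref{lem:neg} the latter is non-negative, and it is positive if $E$ lies over $f(C)$. The last statement now follows from Lemma \ref{lem:dlt}.
\end{proof}

Under the assumptions of Theorem \ref{thm:main} the surface $X$ is smooth or log terminal, hence $\Q$-factorial \cite[4.11]{KM98}, \cite[6.3]{FT12}. On a $\Q$-factorial surface a curve $C$ with $C^2<0$ and $C\cdot K<0$ can be contracted, and the image is again $\Q$-factorial \cite[\S3]{Fuj12}, \cite[\S3]{Tan14}. We need these facts only for the following definition to make sense.

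\begin{dfn}[Almost minimalization]\label{dfn:am}
Let $\psi\colon(X,B)\to(\ov X,\ov B)$ be a partial MMP run of either kind, with $X$ being $\Q$-factorial. Its \emph{almost minimalization} is a $K_X$-MMP over $\ov X$, that is, the morphism $X\to Y$ in a factorization
\begin{equation}\label{eq:am}
\psi\colon\ X=X_0\longrightarrow X_1\longrightarrow\dots\longrightarrow X_k=Y\xrightarrow{\ g\ }\ov X,
\end{equation}
where each \emph{elementary contraction} $X_i\to X_{i+1}$ contracts one $K_{X_i}$-negative curve, and $K_Y$ is $g$-nef. The images of $(X,B)$ on the surfaces $X_i$ are the \emph{intermediate models}. If $\psi$ is an MMP run of the first (second) kind then the image on $Y$ is an \emph{almost minimal model} of the first (second) kind.
\end{dfn}

\section{Total transforms of uniform boundaries}\label{sec:transforms}

\subsection{The minimal resolution}

Let $\ov D$ be a reduced divisor on a surface $\ov X$. For a resolution $f\colon V\to\ov X$ we put $T_V=f_*^{-1}\ov D+\Exc f$.

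\begin{prop}[Non-snc fibers are log crepant]\label{prop:resolution}
Assume that $r>0$ and that $(\ov X,r\ov D)$ is $(1-r)$-lc. Let $\mu\colon W\to\ov X$ be the minimal resolution and let $q\in\ov X$. If $T_W$ is not snc at some point $p\in\mu^{-1}(q)$ then every curve $E\subseteq\mu^{-1}(q)$ satisfies
\[
\cf(E;\ov X,r\ov D)=r\quad\text{and}\quad(1-r)\,E\cdot K_W=0.
\]
\end{prop}

\begin{proof}
If $q$ is a smooth point then there is no such curve, so assume that $q$ is singular. Let $\Delta$ be the log pullback of $r\ov D$. It is supported on $T_W$ and, since $K_W$ is $\mu$-nef, it is effective by Lemma \ref{lem:neg}. Its coefficients are at most $r$, with equality for the non-exceptional components of $T_W$.

Let $S$ be the sum of the components of $T_W$ passing through $p$. As $S$ is not snc at $p$, each component $C$ of $S$ is singular or satisfies $C\cdot(S-C)\geq2$. By adjunction
\begin{equation}\label{eq:adjunction}
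C\cdot(K_W+S)=2p_a(C)-2+C\cdot(S-C)\geq0.
\end{equation}
Let $c\in[0,r]$ be the smallest coefficient in $\Delta$ of a component of $S$, and write $\Delta=cS+A$ with $A\geq0$. Let $F$ be the sum of the exceptional components of $S$ with coefficient $c$. Then $F\neq0$, because $S$ has an exceptional component and the non-exceptional ones have the largest possible coefficient. The divisors $F$ and $A$ have no common component, so in the identity
\begin{equation}\label{eq:three}
0=F\cdot(K_W+\Delta)=(1-c)\,F\cdot K_W+c\,F\cdot(K_W+S)+F\cdot A
\end{equation}
all three terms on the right are non-negative. Hence they vanish. In particular $A$ is disjoint from $F$, so it misses $p$, and all components of $S$ have coefficient $c$.

Suppose that $c<r$. Then all components of $S$ are exceptional, so $S=F$. Since $c<1$, we have $F\cdot K_W=0$. Now \eqref{eq:adjunction} gives $F^2\geq0$, which contradicts negative definiteness.

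Thus $c=r>0$, and $\mu^{-1}(q)\subseteq\Supp\Delta$ by Lemma \ref{lem:neg}. A curve of this fiber not contained in $F$ is therefore a component of $A$, so it is disjoint from $F$. The fiber is connected, hence equal to $F$. This proves the first equality. The second one follows from the vanishing of the first term in \eqref{eq:three}, as $K_W$ is $\mu$-nef.
\end{proof}

\subsection{Blowups for integral $\frac1r$}

In this subsection $r=\frac1n$ for a positive integer $n$, and $G$ is a reduced divisor on a smooth surface $V$. We denote the local intersection number at $p$ by $\cdot_p$ and mark proper transforms under a blowup with a prime.

\begin{lem}[Bounded contact with a smooth component]\label{lem:contact}
Let $p$ be a smooth point of a component $L$ of $G$. If $L\cdot_p(G-L)\leq n$ then $\cf(E;V,rG)\leq r$ for every divisor $E$ over $p$.
\end{lem}

\begin{proof}
We use induction on the number of blowups needed to extract $E$. Put $R=G-L$ and $m=\mult_pR$, so $m\leq L\cdot_pR\leq n$. Blow up $p$. The exceptional curve $F$ has coefficient $r(m+1)-1\leq r$, so the log pullback of $rG$ is at most $r(L'+R'+F)$. We may assume that $E\neq F$. Then $E$ lies over a point $p'\in F$, and it is enough to check that $L'+R'+F$ satisfies the hypothesis at $p'$.

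If $p'\notin L'$ we use the component $F$, for which $F\cdot_{p'}R'\leq m\leq n$. If $p'\in L'$ we use the component $L'$. Here $L'\cdot_{p'}(R'+F)=L\cdot_pR-m+1$, which equals $1$ for $m=0$ and is at most $n$ for $m\geq1$.
\end{proof}

\begin{prop}[Stability under blowups]\label{prop:blowup}
Let $V'\to V$ be the blowup of a point $p$, with exceptional curve $F$. If $(V,rG)$ is $(1-r)$-lc then so is $(V',r(G'+F))$.
\end{prop}

\begin{proof}
Put $m=\mult_pG$. We have $\cf(F;V,rG)=rm-1\leq r$, that is, $m\leq n+1$. If $m=n+1$ then $r(G'+F)$ is the log pullback of $rG$ and we are done. Otherwise $F\cdot G'=m\leq n$, so Lemma \ref{lem:contact} with $L=F$ applies at every point of $F$. Away from $F$ the two pairs are isomorphic.
\end{proof}

\section{Proof of Theorem \ref{thm:main} and the role of the assumptions}\label{sec:proof}

The maximality of the run plays no role, so we prove the following statement, which contains Theorem \ref{thm:main}.

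\begin{thm}\label{thm:partial}
Let $(X,rD)$ satisfy the assumptions of Theorem \ref{thm:main} and let $\psi\colon(X,rD)\to(\ov X,r\ov D)$ be a partial MMP run of the second kind. Choose any factorization \eqref{eq:am}. Denote by $D_i$ the image of $D$ on $X_i$ and put $D_Y=D_k$.
\begin{enumerate}[(1)]
\item $(Y,rD_Y)$ is $(1-r)$-lc.
\item If $\psi$ is of the first kind and $(X,rD)$ is $(1-r)$-dlt then $(Y,rD_Y)$ is $(1-r)$-dlt.
\item If $X$ is smooth and either $r=0$ or $\frac1r$ is an integer, then every $(X_i,rD_i)$ is $(1-r)$-lc.
\end{enumerate}
\end{thm}

\begin{proof}
For $r=0$ the morphisms $X\to X_i$ are partial MMP runs of the first kind on $(X,0)$, and all claims follow from Lemma \ref{lem:contraction}. Assume that $r>0$. By the same lemma $(\ov X,r\ov D)$ is $(1-r)$-lc, and in the situation of (2) it is $(1-r)$-dlt. Let $\mu\colon W\to\ov X$ be the minimal resolution. If $X$ is smooth then each elementary contraction contracts a $(-1)$-curve, so all $X_i$ are smooth and, since $K_Y$ is $g$-nef, $Y=W$.

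\smallskip
(1), (2) Both properties can be checked pointwise, see Lemma \ref{lem:dlt}. We fix $q\in\ov X$ and check them at the points of $g^{-1}(q)$.

\smallskip
\emph{Case 1: $T_W$ is not snc at some point of $\mu^{-1}(q)$.}
We claim that every curve $E\subseteq g^{-1}(q)$ appears as a curve on $W$. This is clear if $X$ is smooth. Otherwise $r<1$, so by Proposition \ref{prop:resolution} we have $K_W=\mu^*K_{\ov X}$ near $\mu^{-1}(q)$. If $E$ lay over a point of $W$ then \eqref{eq:snc} would give $\cf(E;\ov X,0)=\cf(E;W,0)<0$, contrary to \eqref{eq:nef} applied to $g$. This proves the claim.

Proposition \ref{prop:resolution} and Lemma \ref{lem:contraction} now give
\begin{equation}\label{eq:crepant}
r=\cf(E;\ov X,r\ov D)\leq\cf(E;X,rD)=\coeff_E(rD_Y)\leq r.
\end{equation}
So near $g^{-1}(q)$ the divisor $rD_Y$ is the log pullback of $r\ov D$, which proves (1) over $q$. In the situation of (2) the first inequality in \eqref{eq:crepant} would be strict, because $\psi$ contracts $E$. Hence $g^{-1}(q)$ contains no curve and $g$ is an isomorphism over a neighborhood of $q$, which proves (2) over $q$.

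\smallskip
\emph{Case 2: $T_W$ is snc along $\mu^{-1}(q)$ and $X$ is smooth.}
Then $Y=W$ and $D_Y\leq T_W$, so $(Y,rD_Y)$ is log smooth along $g^{-1}(q)$.

\smallskip
\emph{Case 3: $T_W$ is snc along $\mu^{-1}(q)$ and $r\leq\frac12$.}
Every resolution $V$ of $\ov X$ is obtained from $W$ by blowups, so $T_V$ is snc over $q$. We show by induction on $i$ that all divisors which are exceptional over $X_i$ and lie over $q$ have coefficient at most $r$ with respect to $(X_i,rD_i)$, and smaller than $r$ in the situation of (2). For $i=0$ this follows from the assumptions and Lemma \ref{lem:dlt}.

Let $C$ be the curve contracted by $X_i\to X_{i+1}$. We may assume that it lies over $q$. Put $c=\coeff_C(rD_i)\in\{0,r\}$. Let $V\to X_i$ be the minimal resolution and let $L\subseteq V$ be the proper transform of $C$. We have $L^2<0$ and, by \eqref{eq:nef}, $L\cdot K_V\leq C\cdot K_{X_i}<0$. Hence $L$ is a $(-1)$-curve. Contracting it gives another resolution $V'$ of $\ov X$. The divisor $T_{V'}$ is snc at the image of $L$, so $L\cdot(T_V-L)\leq2$. The log pullback $B$ of $rD_i$ to $V$ is supported on $T_V$, and by the inductive assumption its components meeting $L$ have coefficients at most $r$. Therefore
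\begin{equation}\label{eq:step}
C\cdot(K_{X_i}+rD_i)=L\cdot(K_V+B)\leq-1-c+2r\leq-c\leq0.
\end{equation}
By Lemma \ref{lem:contraction} the contraction of $C$ increases no coefficient. The only new exceptional divisor is $C$ itself, and its new coefficient is smaller than $r$. Indeed, either $c=0<r$, or $c=r$ and then the left side of \eqref{eq:step} is negative, so the coefficient drops. This completes the induction and the proof of (1) and (2).

\smallskip
(3) We use descending induction on $i$, starting from part (1). The surface $X_i$ is the blowup of the smooth surface $X_{i+1}$ at a point. If $F$ is the exceptional curve then $D_i\leq D_{i+1}'+F$. So if $(X_{i+1},rD_{i+1})$ is $(1-r)$-lc then so is $(X_i,rD_i)$, by Proposition \ref{prop:blowup}.
\end{proof}

\begin{rem}[The assumptions]
For singular $X$ the bound $r\leq\frac12$ is needed in full only in \eqref{eq:step}, as Case 1 uses just $r<1$. In part (3) the integrality of $\frac1r$ serves to exclude multiplicities strictly between $\frac1r$ and $\frac1r+1$ in Proposition \ref{prop:blowup}. Neither assumption can be dropped: see \cite[Examples 5.19, 5.20]{Pal24} for the first and \cite[Examples 5.24, 5.26]{Pal24} for the second.
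\end{rem}

\end{document}
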